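# A short, computer-free proof of the classification of fiber polytopes between cyclic polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis, De Loera, Reiner and Santos determined when all subdivisions induced by the projection $C(n,d')\to C(n,d)$ are coherent, and when coherence depends on the points chosen on the moment curve. Their proof uses computer enumeration. We prove the full theorem by hand.

## 1. The theorem, earlier work, and what is new

Let $1\le d<d'<n$ and $t=(t_1<\dots<t_n)$. The cyclic polytope $C(n,d)$ is the convex hull of the points $(t_i,t_i^2,\dots,t_i^d)$. The words *induced* and *coherent* refer to the projection $C(n,d')\to C(n,d)$ that forgets the last coordinates. Call $(n,d,d')$ **unstable** if both of the following hold:

- some induced subdivision is coherent for one $t$ and incoherent for another;
- for every $t$, some induced subdivision is incoherent.

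**Theorem** ([1, Theorem 1.1]).

1. *If $d=1$, the set of coherent subdivisions is independent of $t$, and the fiber polytope has the face lattice of the cyclic $(d'-1)$-zonotope with $n-2$ zones. All induced subdivisions are coherent if and only if $d'=2$ or $d'=n-1$.*
2. *Let $d'=n-1$. If $d\le2$, or $n\le d+3$, or $(n,d)\in\{(7,3),(8,3),(8,4)\}$, then all induced subdivisions are coherent for every $t$. Otherwise $(n,d,d')$ is unstable.*
3. *If $d'=d+1$, there are exactly two proper induced subdivisions, and both are coherent for every $t$.*
4. *If $d$, $d'-d$ and $n-d'$ are all at least $2$, then $(n,d,d')$ is unstable.*

**Earlier work.** The only complete proof I know is the original one. It treats the three sporadic cases of (2) by enumerating their 25, 138 and 40 triangulations by computer, and then counting coarser subdivisions by computer. For instability it lists three triangulations on nine points and reports their regularity at specific parameters. Part (4) uses liftings of Gale transforms and an analysis of upper and lower faces.

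Some pieces have other treatments. The cases $d=2$ and $n\le d+3$ of (2) are due to Lee [7, 8]. Santos [9] showed that a configuration with a non-regular subdivision has a non-regular triangulation. As noted in [1], this removes the second computation but not the first. Azaola and Santos [2] counted the triangulations of $C(n,n-4)$, a family that includes $C(7,3)$ and $C(8,4)$. I know of no earlier proof by hand for $C(8,3)$.

**What is new.** The contribution is the proof.

- The sporadic cases are settled for all $t$ at once, with no list of triangulations. Either a vertex can be removed, or suitable heights are read off a convex polygon (§4).
- Every instance of instability is reduced to an equation $\rho(t)=1$, where $\rho$ is an explicit ratio of products of differences $t_j-t_i$. Passing to higher dimensions is multiplication by a linear polynomial (§5).
- For $d=1$, a coherent subdivision is identified directly with a sign vector of a second derivative. This avoids the gap statistic and the explicit description of zonotope faces in [1] (§3).

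From [1] I keep the use of placing, the mean value theorem, the comparison of face lattices, and the choice of minimal examples. No result of [1, 2, 7, 8, 9] is assumed. We use only the general facts recalled next.

## 2. Preliminaries

We identify points with their labels in $[n]$ and write, for example, $135$ for $\{1,3,5\}$. A subdivision is the family of label sets of its faces, and its *cells* are its maximal faces. It is *induced* if every cell is the vertex set of a face of $C(n,d')$.

Let $P_k$ be the space of real polynomials of degree at most $k$. For $k<n$ we regard it as a subspace of $\mathbb R^n$ by evaluation at the nodes $t_i$. Heights $w\in\mathbb R^n$ define the *regular* subdivision $S(w)$:
$$F\in S(w)\iff \text{for some }p\in P_d,\quad w-p\text{ is zero on }F\text{ and positive on }[n]\setminus F. \tag{$*$}$$
The *coherent* subdivisions are the $S(w)$ with $w\in P_{d'}$. They are induced. When $d'=n-1$, every subdivision is induced, and coherent means regular.

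We use the following standard facts.

**(A)** Ordered by refinement, the coherent subdivisions form the poset of nonempty faces of the fiber polytope, which has dimension $d'-d$. Modulo $P_d$, the sets of $w\in P_{d'}$ on which $S(w)$ is constant are the relatively open cones of its normal fan [3]. A small perturbation of $w$ refines $S(w)$, and generic $w\in\mathbb R^n$ give triangulations [5].

**(B)** Vandermonde determinants are positive, so the oriented matroids involved do not depend on $t$. Hence neither does the poset of induced subdivisions [5]. Likewise, for $m>k$, the set
$$V(m,k)=\{(\operatorname{sign}p(s_1),\dots,\operatorname{sign}p(s_m)):p\in P_k\}$$
does not depend on $s_1<\dots<s_m$. Ordered componentwise by $+<0$ and $-<0$, it is the poset of nonempty faces of the cyclic $(k+1)$-zonotope with $m$ zones [10, §7.3].

The next lemma is also known; compare [4, Lemma 4.4].

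**Lemma 1.** *If the face poset of a $k$-polytope $R$ is an induced subposet of the face poset of a $k$-polytope $R'$, then the two posets are equal.*

*Proof.* Every complete flag of $R$ is a complete flag of $R'$. In either polytope a flag has exactly $k$ neighbours, that is, flags differing from it in one face. So the flags of $R$ form a union of components of the flag graph of $R'$. The flag graph of a polytope is connected. ∎

## 3. Parts (3) and (1)

**Proof of (3).** The cells of a proper induced subdivision are upper or lower facets of $C(n,d+1)$. The upper and lower boundaries are disjoint over the interior of $C(n,d)$, so adjacent cells are of the same kind. The subdivision therefore consists of all lower facets or of all upper facets. These two subdivisions are $S(x^{d+1})$ and $S(-x^{d+1})$. ∎

**Proof of (1).** Encode a subdivision of $C(n,1)$ by $\lambda=(\lambda_2,\dots,\lambda_{n-1})$. Here $\lambda_i$ is $+$ if $i$ is an endpoint of a cell, $0$ if it is another member of a cell, and $-$ if it belongs to no cell. Refinement becomes the order in (B).

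We claim that for $f\in P_{d'}$, the code of $S(f)$ is the sign vector of $f''$ at some points $s_2<\dots<s_{n-1}$.

Let $1=a_0<\dots<a_r=n$ be the labels that belong to cells. Let $\ell_j$ be the chord of $f$ over $I_j=(t_{a_{j-1}},t_{a_j})$, and let $m_j$ be its slope. By Rolle's theorem, $f-\ell_j$ has a critical point $\theta_j\in I_j$. If $I_j$ contains a node, then $f-\ell_j$ is positive at that node, and we take $\theta_j$ to be a maximum. In that case $f''<0$ in a punctured neighbourhood of $\theta_j$, because $f-\ell_j$ is a nonconstant polynomial.

For $0<j<r$, the mean value theorem gives $s_{a_j}\in(\theta_j,\theta_{j+1})$ with
$$\operatorname{sign}f''(s_{a_j})=\operatorname{sign}(m_{j+1}-m_j)=\lambda_{a_j}.$$
For the labels $a_{j-1}<i<a_j$, choose increasing points $s_i$ close to $\theta_j$ with $f''(s_i)<0$. This proves the claim.

So the coherent codes form an induced subposet of $V(n-2,d'-2)$. Both are face posets of $(d'-1)$-polytopes, so they are equal by Lemma 1. This proves the first sentence of (1).

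If $d'=n-1$, every code lies in $V(n-2,n-3)$, by interpolation. The case $d'=2$ is part (3). Now let $3\le d'\le n-2$. A coherent code has at most $d'-2$ sign changes. If $d'\ge4$, all pairs are edges of $C(n,d')$, so an alternating code is induced, and it has $n-3>d'-2$ sign changes. If $d'=3$, the edges $\{1,3\}$ and $\{3,n\}$ give an induced code $(-,+,-,\dots,-)$ with two sign changes. ∎

## 4. The positive half of (2)

Part (1) covers $d=1$. In this section $d\ge2$, and $t$ is arbitrary but fixed.

### 4.1. Reduction to triangulations

The following is a special case of Santos's theorem [9].

**Lemma 2.** *If all triangulations of $C(n,d)$ are regular, then so are all its subdivisions.*

*Proof.* Suppose not, and let $S$ be a non-regular subdivision that is minimal under refinement. Subdividing each cell of $S$ by the heights $w$ gives a refinement $S_w$. If $S(w)$ refines $S$, then $S_w=S(w)$.

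By (A), applied to each cell, the sets on which $S_w$ is constant form a complete fan. Its lineality space is $L=\{w:S_w=S\}$, and $L\neq\mathbb R^n$ because $S$ is not a triangulation.

Let $w$ lie on a ray of this fan modulo $L$. By minimality, $S_w=S(w')$ for some $w'$. Then $S_{w'}=S_w$, so $w'$ lies on the same ray. Choose such a $w'$ for every ray. As the fan is complete, some nontrivial nonnegative combination $u$ of them lies in $L$.

Each facet of a cell of $S$ is a simplex, so it belongs to every $S(w')$. By $(*)$ it belongs to $S(u)$. Hence $S(u)$ refines $S$, and $S(u)=S_u=S$, a contradiction. ∎

### 4.2. Crossings and removable vertices

A *dependence* is a nonzero vector $z\in\mathbb R^n$ orthogonal to $P_d$. Write $z^+$ and $z^-$ for its positive and negative supports. It has at least $d+1$ sign changes, since otherwise some $p\in P_d$ would have the signs of $z$ on its support.

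Say that two disjoint sets **cross** if together they have $d+2$ elements and these alternate between the two sets. Counting sign changes gives:

> **(C)** For every dependence $z$, some subset of $z^+$ crosses some subset of $z^-$. The two subsets can be chosen so that their union contains any prescribed element of the support.

Each $(d+2)$-set supports a dependence, unique up to scale, called a *circuit*. Its two halves $z^+$ and $z^-$ cross. Call a set **essential** if it crosses some subset of $[n]$. A vertex is **free** in a triangulation $T$ if it lies in no essential face of $T$.

**Lemma 3.** *Let $T$ be a triangulation of $C(n,d)$.*

(a) *A nonempty set is a face of $T$ if and only if none of its subsets crosses a face of $T$.*

(b) *$T=S(w)$ if and only if $\langle w,z\rangle>0$ for every circuit $z$ with $z^-\in T$.*

(c) *If $T$ has a free vertex, and all triangulations of the other $n-1$ points are regular, then $T$ is regular.*

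*Proof.* (a) Crossing sets are disjoint and their convex hulls meet, so two faces cannot cross. If $X\notin T$, its barycentre lies in some face $Y\in T$. Subtracting the two convex combinations gives a dependence with $z^+\subseteq X$ and $z^-\subseteq Y$. Apply (C).

(b) If $T=S(w)$, take $p$ as in $(*)$ for $F=z^-$. Then $\langle w,z\rangle=\langle w-p,z\rangle>0$. Conversely, let $p\in P_d$ interpolate $w$ on a cell $\sigma$, and let $j\notin\sigma$. The circuit on $\sigma\cup\{j\}$ with $z_j=1$ gives $w_j-p(t_j)=\langle w,z\rangle>0$. So every cell of $T$ is a cell of $S(w)$.

(c) We may assume $n>d+1$. Let $v$ be free. A point in the convex hull of the other vertices lies in the relative interior of some $Y\in T$. If $v\in Y$, subtraction gives a dependence with $v\in z^-\subseteq Y$, and (C) puts $v$ in an essential face. So $v\notin Y$, and the faces avoiding $v$ triangulate the other $n-1$ points.

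Choose heights for that triangulation. They satisfy the inequalities in (b) that do not involve $v$. All the other inequalities have $z_v>0$, since $v$ is free, so they hold when $w_v$ is large. ∎

**Lemma 4** (Lee). *If $n\le d+3$, every triangulation $T$ of $C(n,d)$ is regular.*

*Proof.* For $n\le d+2$, Lemma 3(b) imposes at most one inequality. Let $n=d+3$, and let $u_i$ be the image of the $i$th unit vector in the plane $\mathbb R^n/P_d$. These vectors are pairwise independent. By $(*)$, a cell $\sigma=[n]\setminus\{a,b\}$ of $T$ belongs to $S(w)$ exactly when the image of $w$ lies in the open sector $K_\sigma$ spanned by $u_a$ and $u_b$.

Any two sectors $K_\sigma$, $K_\tau$ meet. Otherwise a separating functional would be a dependence with $z^-\subseteq\sigma$ and $z^+\subseteq\tau$, contrary to (C) and Lemma 3(a).

Choose $K_\sigma$ minimal under inclusion, and suppose it contains some $u_c$. Then some $p\in P_d$ vanishes on $\sigma\setminus\{c\}$, is negative at $c$, and is positive at $a$ and $b$. So $\sigma\setminus\{c\}$ is an interior facet. The cell on its other side has complement $\{a,c\}$ or $\{b,c\}$, and thus a smaller sector, which is impossible.

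So $K_\sigma$ meets every other sector and contains none of their boundary rays. It therefore lies in all of them, and any point of it gives heights for $T$. ∎

A triangulated polygon has a vertex on no diagonal, and such a vertex is free. Hence Lemma 3(c) settles $d=2$ by induction. The three sporadic cases remain.

### 4.3. The polytope $C(8,4)$

By Lemmas 3(c) and 4, it suffices to show that every triangulation $T$ has a free vertex. Suppose it has none.

Place the labels on an 8-cycle. Crossing is invariant under the symmetries of the cycle, and the essential sets are the triples with no two labels adjacent. Such a triple either has labels of a single parity or is a rotation of $146$.

Suppose only the first kind occurs in $T$. Covering all vertices takes at least two even triples and two odd ones. The even triple omitting $j$ crosses the odd triples omitting $j-1$ and $j+1$. So two even triples exclude at least three of the four odd ones, a contradiction.

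We may therefore assume $146\in T$. Each vertex lies in six essential triples. We inspect three vertices.

- **Vertex 5.** The triples $257,258,357,358$ cross $146$. This leaves $135$ and $157$, which are exchanged by a reflection preserving $146$. So assume $135\in T$.
- **Vertex 2.** The triples $246,247,248$ cross $135$, and $257,258$ cross $146$. So $268\in T$.
- **Vertex 7.** The triples $137,147,157$ cross $268$, the triple $247$ crosses $135$, and $257,357$ cross $146$.

Thus $7$ is free, a contradiction. ∎

### 4.4. The polytopes $C(7,3)$ and $C(8,3)$

For $d=3$, a crossing consists of a triangle $abc$ and an edge $ij$ with $a<i<b<j<c$.

A triangulation is determined by its edges (compare [6]). Indeed, if $T\ne T'$, then by Lemma 3(a) a face of $T$ crosses a face of $T'$. One of the two faces is an edge, and that edge cannot belong to both triangulations.

Let $n\in\{7,8\}$, and let $T$ have no free vertex. We show that $n=8$ and that $T$ is regular. Lemmas 3(c) and 4 then settle first $C(7,3)$ and then $C(8,3)$. Below, "symmetry" means $i\mapsto n+1-i$.

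**Step 1: every vertex other than $1$ and $n$ lies in an essential edge of $T$.**

If $1<v<n$, any essential triangle through $v$, other than $1vn$, contains an essential edge through $v$. So it suffices to show that $T$ has no essential triangle $1bn$.

Suppose it has one. By symmetry assume $b\le4$, and take $b$ least. Then $b-1\in\{2,3\}$ lies in an essential edge of $T$. This edge must be $\{b-1,j\}$ with $b<j<n$, so it crosses $1bn$, a contradiction.

**Step 2: the edges of $T$.**

Vertex $1$ lies in an essential triangle of $T$. Let $1bc$ be any such triangle. An essential edge of $T$ at $b+1$ cannot go to the left, since it would cross $1bc$. So it is $\{b+1,j\}$ with $b+3\le j\le n-1$. In particular $b\le n-4$.

If $n=7$, then $b=3$, so $24\notin T$. By symmetry $46\notin T$. This contradicts Step 1 at vertex $4$.

So $n=8$ and $b\in\{3,4\}$. By symmetry, $T$ has an essential triangle $a58$ or $a68$, and $a>1$ by the proof of Step 1. If $b=4$, then $57\in T$. But $a68$ crosses $57$, and the edge $a5$ of $a58$ crosses $14c$. Hence $b=3$.

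Thus all essential triangles of $T$ through $1$ have the form $13c$. By symmetry, all those through $8$ have the form $a68$. They exclude the edges $24$ and $57$, and with them the remaining essential triangles $246,247,257,357$.

Take the largest $c\in\{5,6,7\}$ with $13c\in T$ and the smallest $a\in\{2,3,4\}$ with $a68\in T$. By Lemma 3(a), the non-edges of $T$ are exactly
$$\{2,j\}\ \ (3<j<c)\qquad\text{and}\qquad\{j,7\}\ \ (a<j<6). \tag{$**$}$$
Also $(c,a)\ne(7,2)$, because $37$ crosses $268$.

**Step 3: a regular triangulation with the same edges.**

Project along the line through vertices $3$ and $6$, by the affine map that sends vertex $i$ to
$$y_i=(t_i-t_3)(t_i-t_6)\cdot(1,t_i)\in\mathbb R^2 .$$
The six nonzero vectors $y_i$ span distinct rays, in the cyclic order $1,2,7,8,4,5$.

*Mark* ray $1$ if $c=5$, ray $2$ if $c=7$, ray $8$ if $a=4$, and ray $7$ if $a=2$. No two marked rays are consecutive. The unmarked rays positively span the plane, since they include ray $4$, one of $1,2$, and one of $7,8$.

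Let $D$ be the convex hull of the unit vectors on the unmarked rays, and set
$$w_i=\min\{s\ge0: y_i\in sD\}.$$
Let $i,j$ be consecutive unmarked rays, and apply $(*)$ with the linear functional that equals $1$ on the corresponding side of $D$. It shows that $S(w)$ has a cell consisting of $3,6,i,j$ and the marked label between $i$ and $j$, if there is one.

Raise the marked heights slightly, and then make a much smaller generic perturbation. We obtain a regular triangulation $T'$ that refines $S(w)$ and contains $\{3,6,i,j\}$ for all consecutive unmarked $i,j$. We check its ten essential edges.

- Since $3456\in T'$, the pairs $35,36,46$ are edges.
- One of $2367,12367,23678$ is a cell of $S(w)$, and $27$ is a boundary edge of each. So $27\in T'$.
- One of $1356,12356$ is a cell of $S(w)$, and $135$ is a boundary triangle of each. So $135\in T'$ and $24\notin T'$.
- If $c=5$, then $2356\in T'$, so $25,26\in T'$. If $c=6$, then $1236\in T'$, so $26\in T'$ and $25\notin T'$. If $c=7$, then $1367\in T'$, so $25,26\notin T'$.
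- The pairs $57,47,37$ are treated symmetrically.

So the non-edges of $T'$ are those in $(**)$, and $T=T'$ is regular. ∎

Together with Lemma 2, this proves the positive half of (2).

## 5. Instability

Call a family $\mathcal F$ of subsets of $[n]$ **realizable at $t$** if it is contained in a coherent subdivision. By $(*)$, this means that there are polynomials $g_F\in P_{d'}$, one for each $F\in\mathcal F$, such that:

- $g_F$ vanishes at the nodes of $F$ and is positive at the other nodes;
- any two of the $g_F$ differ by an element of $P_d$.

Call $\mathcal F$ **sensitive** if it is realizable at some $t$ but not at every $t$.

**Lemma 5.** *Suppose $(n,d,d')$ has a sensitive family $\mathcal F$. Then:*

(a) *$(n,d,d')$ is unstable;*

(b) *$(n+1,d+1,d'+1)$ has a sensitive family;*

(c) *if $d'=n-1$, then $(n+1,d,n)$ has a sensitive family.*

*Proof.* (a) Some subdivision containing $\mathcal F$ is coherent for one choice of nodes, hence induced, and is incoherent for another choice $t'$. Suppose all induced subdivisions were coherent at some $t$. Those coherent at $t'$ would then form a proper induced subposet of those coherent at $t$, contradicting (A) and Lemma 1.

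(b) Add $n+1$ to every member of $\mathcal F$. Multiplying or dividing all $g_F$ by $t_{n+1}-x$ shows that the new family is realizable at $(t,t_{n+1})$ exactly when $\mathcal F$ is realizable at $t$.

(c) Keep $\mathcal F$. Here heights are unrestricted. Realizing heights extend by giving the new node a large height, and they restrict by forgetting that node. ∎

In each example below, realizability is equivalent to $\rho(t)=1$ for a continuous positive function $\rho$. We let three consecutive nodes merge while the others stay fixed. One such merger gives $\rho\to0$, and another gives $\rho\to\infty$. Since the set of all $t$ is connected, the family is sensitive. Write $t_{ij}=t_j-t_i$.

### 5.1. Proof of (4)

By Lemma 5, it suffices to find a sensitive family when $d=2$, $d'=r\ge4$ and $n\ge r+2$. Adapting the example in [1, §5], take
$$F=[r+2]\setminus\{r-1,r\},\qquad G=\{r-2,r-1,r,r+1\}.$$
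Put
$$q=(x-t_{r-2})(x-t_{r+1}),\qquad h=(x-t_{r+2})\prod_{i\le r-3}(x-t_i).$$

The polynomial $qh$ has degree $r$, vanishes on the $r$ nodes of $F$, and is positive at all other nodes. So after scaling we must have $g_F=qh$. The difference $g_G-g_F$ has degree at most $2$ and vanishes on $F\cap G$, so $g_G=q(h+\kappa)$ for a constant $\kappa$.

This vanishes on $G$ exactly when $h(t_{r-1})=h(t_r)=-\kappa$. In that case $\kappa>0$, so $g_G=g_F+\kappa q$ is positive at the nodes outside $G$. Hence $\{F,G\}$ is realizable exactly when
$$\rho:=\frac{h(t_{r-1})}{h(t_r)}=\frac{t_{r-1,r+2}}{t_{r,r+2}}\prod_{i\le r-3}\frac{t_{i,r-1}}{t_{i,r}}=1.$$
Merging the nodes $r-3,r-2,r-1$ gives $\rho\to0$. Merging $r,r+1,r+2$ gives $\rho\to\infty$. ∎

### 5.2. Proof of the negative half of (2)

The remaining pairs are those with $d\ge3$ and $n\ge\max(9,d+4)$. By Lemma 5, it suffices to treat $n=9$, $d'=8$ and $d=3,4,5$.

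One argument handles all three. It is the cyclic obstruction familiar from the non-regular triangulations of two nested triangles [5]. The sets below were extracted from the flips of the nine-point triangulations listed in [1, §4].

The table gives a cyclic sequence of labels $a_1,\dots,a_k$, with indices read modulo $k$, and $d$-subsets $W_j$ of $B=[9]\setminus\{a_1,\dots,a_k\}$.

| $d$ | $a_1,\dots,a_k$ | $B$ | $W_1,\dots,W_k$ |
|---|---|---|---|
| 3 | $1,4,9,6$ | $23578$ | $235,\ 358,\ 578,\ 257$ |
| 4 | $2,5,8$ | $134679$ | $1346,\ 4679,\ 1379$ |
| 5 | $3,4$ | $1256789$ | $12567,\ 25789$ |

Counting negative factors shows that, for a suitable sign,
$$p_j=\pm\prod_{i\in W_j}(x-t_i)$$
is positive at the nodes $a_j,a_{j+1}$ and negative at all other nodes outside $W_j$. Let $\mathcal F$ consist of $B$ and the sets $F_j=W_j\cup\{a_j,a_{j+1}\}$.

After subtracting an element of $P_d$, the condition $B\in S(w)$ says that $w$ vanishes on $B$ and that all $w_{a_j}$ are positive. A polynomial witnessing $F_j\in S(w)$ then vanishes on $W_j$, so it is a positive multiple of $p_j$. Such a multiple automatically lies strictly below $w$ outside $F_j$. Therefore
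$$F_j\in S(w)\iff \frac{w_{a_j}}{w_{a_{j+1}}}=\frac{p_j(t_{a_j})}{p_j(t_{a_{j+1}})}.$$
These $k$ equations have a positive solution exactly when the product $\rho$ of their right-hand sides is $1$. Cancelling common factors gives:

| $d$ | $\rho$ | $\rho\to0$ on merging | $\rho\to\infty$ on merging |
|---|---|---|---|
| 3 | $\dfrac{t_{13}\,t_{48}\,t_{79}\,t_{26}}{t_{17}\,t_{24}\,t_{39}\,t_{68}}$ | $1,2,3$ | $2,3,4$ |
| 4 | $\dfrac{t_{24}\,t_{26}\,t_{57}\,t_{59}\,t_{18}\,t_{38}}{t_{27}\,t_{29}\,t_{15}\,t_{35}\,t_{48}\,t_{68}}$ | $2,3,4$ | $3,4,5$ |
| 5 | $\dfrac{t_{13}\,t_{36}\,t_{48}\,t_{49}}{t_{38}\,t_{39}\,t_{14}\,t_{46}}$ | $1,2,3$ | $4,5,6$ |

So all three families are sensitive. This completes the proof of the Theorem. ∎
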